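\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\SPS}{\Sigma\Pi\Sigma}
\newcommand{\spn}{\operatorname{sp}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Ess}{\operatorname{Ess}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\NonLin}{\operatorname{NonLin}}
\newcommand{\tr}{\operatorname{tr}}

\title{Polynomial time reconstruction of depth three circuits\\ with top fan-in two over finite fields}
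\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give randomized black-box reconstruction algorithms for $\SPS(2)$ circuits over a finite field $\F_q$. Such a circuit computes a sum $f$ of two products of $d$ linear forms in $n$ variables. Its rank is the dimension spanned by the forms that remain after the common factor of the two products is removed. We prove the following.
\begin{itemize}
\item {[Every rank]:} In time $(nd\log q)^{O(1)}$ one can find an arithmetic circuit for $f$.
\item {[High rank]:} If the rank is at least $50\log d$, then in time $(nd\log q)^{O(1)}$ one can find a $\SPS(2)$ circuit for $f$.
\item {[Fixed field]:} At every rank, in time $n^{O(1)}d^{O(q^6)}$ one can find a $\SPS(2)$ circuit for $f$. So over every fixed finite field the class is properly learnable in polynomial time.
\end{itemize}
Sinha (ITCS 2022) obtained polynomial time for rank $\Omega(\log^3 d)$. Below that rank his algorithm takes time $(nd^{\log^3 d}\log q)^{O(1)}$ and returns a circuit of quasi-polynomial size. We leave open proper reconstruction at low rank over large fields, and we identify a problem about binary forms that such an algorithm would have to solve.
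\end{abstract}

\section{Introduction}

In the reconstruction problem we may evaluate an unknown polynomial at points of our choice. We are promised that it has a small circuit from a given class, and we must write down a small circuit for it \cite[Chapter 5]{SY10}. An algorithm is \emph{proper} if its output belongs to the promised class. For depth three circuits, the usual restriction is to bound the fan-in $k$ of the top addition gate. The case $k=1$ is black-box factorization \cite{KT90}. This paper concerns $k=2$ over finite fields.

Shpilka \cite{Shp09} gave the first algorithm for this case. It runs in time quasi-polynomial in $n$, $d$ and the field size $q$, and is proper when the rank is $\Omega(\log^2 d)$. Karnin and Shpilka \cite{KS09} treated every constant $k$, in time quasi-polynomial in $d$ and $q$. Gupta, Kayal and Lokam \cite{GKL12} asked for a running time that depends only on $\log q$. Sinha first gave a polynomial time algorithm for $k=2$ in characteristic zero, for rank above a constant \cite{Sin16}. He then turned to finite fields \cite{Sin22}, and that paper is our starting point. For rank $\Omega(\log^3 d)$ it gives a proper algorithm with running time $(nd\log q)^{O(1)}$. For rank between $5$ and $O(\log^3 d)$ it takes time $(nd^{\log^3 d}\log q)^{O(1)}$ and returns a depth three circuit with top fan-in up to $d^{\rk(f)}$.

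Later work has increased the top fan-in. Saraf and Shringi \cite{SS25} handled $k=3$ over $\mathbb R$ and $\mathbb C$. Saraf, Shringi and Varadarajan \cite{SSV25} handled every constant $k$ over $\mathbb R$, $\mathbb C$ and finite fields of large characteristic. Both algorithms take quasi-polynomial time and return generalized depth three circuits. Two questions about $k=2$ therefore remain.

\medskip\noindent
{\bf (Q1)} Is there a reconstruction algorithm that runs in time $(nd\log q)^{O(1)}$ at every rank?

\noindent
{\bf (Q2)} Is proper reconstruction possible in polynomial time at every rank, even over $\F_2$?

\medskip\noindent
We answer (Q1) affirmatively for all finite fields, and (Q2) affirmatively for every fixed finite field.

\subsection{Our Results}

\paragraph{Notation and Preliminaries:}
Throughout, $\F=\F_q$ has characteristic $p$, we assume $d\ge2$, and logarithms are to base $2$. As in \cite{Sin22}, we work with homogeneous circuits, which loses no generality, and the black box may be queried over a sufficiently large extension $\K$ of $\F$ of degree $O(\log nd)$. A $\SPS(2,n,d,\F)$ circuit computes a polynomial $f=G(T_1+T_2)$ of degree $d$ in $n$ variables. Here $G,T_1,T_2$ are products of linear forms over $\F$ and $\gcd(T_1,T_2)=1$. The rank of the circuit is the dimension spanned by the linear factors of $T_1T_2$, and $\rk(f)$ is the least rank of a circuit for $f$.

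In each theorem the input consists of $n$, $d$ and a black box for a polynomial $f$ that has a $\SPS(2,n,d,\F)$ circuit. The algorithm is randomized and succeeds with probability $1-o(1)$.

\begin{theorem}[Reconstruction at every rank]\label{thm:all}
A division-free arithmetic circuit over $\F$ that computes $f$ can be found in time $(nd\log q)^{O(1)}$.
\end{theorem}

\begin{theorem}[High rank reconstruction]\label{thm:high}
If $\rk(f)\ge 50\log d$, then a $\SPS(2,n,d,\F)$ circuit that computes $f$ can be found in time $(nd\log q)^{O(1)}$.
\end{theorem}

\begin{theorem}[Reconstruction over a fixed field]\label{thm:fixed}
Whatever the rank of $f$, a $\SPS(2,n,d,\F)$ circuit that computes $f$ can be found in time $n^{O(1)}d^{O(q^6)}$.
\end{theorem}

Some remarks on these results follow.
\begin{itemize}
\item Theorem \ref{thm:all} makes both the running time and the output size in \cite[Theorem 1]{Sin22} polynomial. It also covers ranks $2$, $3$ and $4$. Its output is a general circuit, not a depth three circuit.
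\item If depth three is required at every rank, use Theorem \ref{thm:high} for rank at least $50\log d$. For smaller rank, interpolate the non-linear part of $f$ in its essential variables (Lemma \ref{lem:ess} and Proposition \ref{prop:split}). This takes time $(nd^{\log d}\log q)^{O(1)}$, with $\log d$ in place of the earlier $\log^3d$.
\item Theorem \ref{thm:fixed} does not rely on uniqueness of the circuit, which fails at low rank.
\item The strongest conceivable statement is proper reconstruction in time $(nd\log q)^{O(1)}$ at every rank. We neither prove nor refute it. Proposition \ref{prop:lift} describes one obstacle.
\end{itemize}

All three algorithms use the same set of linear forms. Let $N=\NonLin(f)$ be $f$ with its linear factors over $\F$ removed. Let $\cL$ be the set of linear forms $\pi$, up to scalars, such that the restriction of $N$ to $\pi=0$ is a product of linear forms over $\F$. Forms of this kind were used as candidates in \cite{Sin16,Sin22}. Let $\Ess(N)$ be the smallest space of linear forms in which $N$ is a polynomial.

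\begin{proposition}\label{prop:split}
Let $f=G(T_1+T_2)$ be any $\SPS(2,n,d,\F)$ circuit with $N$ non-constant. Let $\cY$ be the set of linear factors of $T_1T_2$ up to scalars, and suppose that each $T_i$ has at most $s$ distinct linear factors. Put $\lambda=\lceil\log 2d\rceil$.
\begin{enumerate}
\item $\cY\subseteq\cL$ and $\spn(\cY)=\spn(\cL)=\Ess(N)$. In particular $\rk(f)=\dim\Ess(N)$, and all circuits for $f$ have this rank.
\item $\cL$ can be computed in randomized time $(ndq)^{O(1)}$. If $\rk(f)\ge5$, then $|\cL|\le5d^{14}$ and time $(nd\log q)^{O(1)}$ suffices.
\item If $\rk(f)\ge8\lambda+8$, then $\dim\spn(\cL\setminus\cY)\le2\lambda$.
\item $|\cL|\le3q^3s$.
\end{enumerate}
\end{proposition}

At rank two, proper reconstruction amounts to writing a binary form as a sum of two products of linear forms over $\F$. The next proposition shows that this problem reappears at higher rank.

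\begin{proposition}\label{prop:lift}
Let $\Phi\in\F[y,z]$ be a form of degree $m\ge2$ with no linear factor over $\F$. Put
\[
L(u)=\prod_{v\in\spn(x_1,\dots,x_k)}(u+v),\qquad f=\Phi(L(y),L(z)),\qquad d=mq^k .
\]
If $\Phi$ has a $\SPS(2)$ circuit over $\F$, then $f$ has one, of rank $k+2$. Conversely, any $\SPS(2)$ circuit for $f$ over $\F$ yields one for $\Phi$ in time $(dq)^{O(1)}$.
\end{proposition}

Suppose the threshold in Theorem \ref{thm:high} could be lowered to $o(\log d/\log\log d)$. Taking $k=\lceil q^\varepsilon\rceil$, we could then solve the binary problem for such forms $\Phi$ of degree $m=q^{O(1)}$ in time $2^{O(q^\varepsilon\log q)}$, for every $\varepsilon>0$. We know of no such algorithm, but we have no proof that the binary problem is hard.

\subsection{Ideas and analysis of main algorithms}

\subsubsection{Theorem \ref{thm:all}: Key ideas for Algorithm \ref{alg:all}}
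On the hypersurface $N=0$ we have $T_1/T_2=-1$, which is a multiplicative relation among the forms in $\cL$. There may be many such relations, and we do not try to single out the right one. Any relation that vanishes simply at a point of the hypersurface determines the hypersurface near that point. Moreover it only has to hold modulo terms of degree greater than $d$. In characteristic $p$ the truncated relations form a finite abelian $p$-group, which can be computed by linear algebra. If $T_1+T_2$ has repeated factors, we use an additive relation $\sum\gamma_\ell\ell^{-k}=0$ instead.

The passage from an equation to a circuit is Newton iteration, as used for factoring by Kaltofen \cite{Kal89} and B\"urgisser \cite{Bur04}. Finding an equation for the input by linear algebra is also the theme of recent work on sums of powers, where the equation is a differential equation; see \cite{KST26} and the discussion there.

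\subsubsection{Theorem \ref{thm:high}: Key ideas for Algorithm \ref{alg:high}}
Each factor of $T_1$ gives linear equations for the multiplicities of the factors of $T_2$, and $O(\log d)$ independent factors determine these multiplicities. This is a linear-algebraic form of the gluing step of \cite{Shp09}. The forms in $\cL\setminus\cY$ span only $O(\log d)$ dimensions. So any independent subset of $\cL$ of a suitable size $O(\log d)$ contains enough factors of one gate, and we can try all of its subsets.

\paragraph{Comparison with \cite{Sin22}:} There the factors are found through ordinary lines and a partition argument, and each of these two steps costs a factor of $\log d$ in the rank. We need neither step.

\subsubsection{Theorem \ref{thm:fixed}: Key ideas for Algorithm \ref{alg:fixed}}
At low rank the same equations can have many solutions. However, for fixed $q$, a constant fraction of $\cL$ consists of factors of one gate. We can therefore guess $O(\log d)$ random factors of that gate, with success probability $d^{-O(1)}$. We show that a random factor is likely to shrink the dimension of the real solution space by a constant fraction, as long as that dimension exceeds a constant. The remaining solutions are enumerated. The estimate uses the trace method behind the rank bounds for design matrices \cite{BDWY11}.

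\section{Preliminaries}

\subsection{Notations and definitions}

\emph{Efficiently} means in randomized time $(nd\log q)^{O(1)}$, with success probability $1-o(1)$.

A \emph{point} is a non-zero linear form over $\F$ up to scalars. We represent it by the multiple whose first non-zero coefficient is $1$. A \emph{line} is a two-dimensional space of linear forms over $\F$; it contains $q+1$ points. For a point $\ell$, let $g|_\ell$ be the image of $g$ in the polynomial ring $\F[\x]/(\ell)$. Lines through $\ell$ correspond to linear forms of this ring up to scalars. We write $\ord_X(g|_\ell)$ for the multiplicity of the line $X$ as a factor of $g|_\ell$, and $\ord_y(g)$ for the multiplicity of the point $y$ as a factor of $g$. An \emph{$N$-line} is a line $X$ such that $N$ lies in the ideal $(X)$. Thus the $N$-lines through $\ell$ are the linear factors of $N|_\ell$.

Let $\Lin(f)$ be the product, with multiplicity, of the points dividing $f$, and let $N=f/\Lin(f)$. If $f=0$ or $N$ is constant, then factorization already reconstructs $f$. We exclude these cases from now on.

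Fix a circuit $f=G(T_1+T_2)$, scaled so that $G$ is a product of points. Then
\[
T_1+T_2=HN,\qquad\text{where } H=\Lin(f)/G .
\]
Call the points dividing $T_1$ \emph{red} and those dividing $T_2$ \emph{blue}. Together they form $\cY$, and $|\cY|\le2d$. For a red point $\ell$ we have
\begin{equation}\label{eq:red}
H|_\ell\cdot N|_\ell=T_2|_\ell\ne0 .
\end{equation}
The same holds with the colors exchanged. In particular no point of $\cY$ divides $H$.

\begin{definition}[Reduced pair]
While all multiplicities in $T_1$ and $T_2$ are divisible by $p$, replace both by their $p$-th roots, which are again products of linear forms over $\F$. The result is the \emph{reduced pair} $(U_1,U_2)$.
\end{definition}

The reduced pair has the same red and blue points, and at least one of their multiplicities is prime to $p$. Since $T_1+T_2$ is a power of $U_1+U_2$, every irreducible factor of $N$ divides $U_1+U_2$.

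\begin{definition}[Balanced function]
A finitely supported real function $\nu$ on points is \emph{balanced along} the point $z$ if $\sum_{y\in X\setminus\{z\}}\nu(y)=0$ for every line $X$ through $z$.
\end{definition}

\subsection{Known results}

We freely use the Schwartz--Zippel lemma, interpolation, and univariate factorization over finite fields.

\begin{lemma}[\cite{KT90}]\label{lem:KT}
Given a black box for an $n$-variate polynomial of degree at most $d$ over $\K$, one can efficiently obtain black boxes for its irreducible factors over $\K$, together with their multiplicities.
\end{lemma}

In particular we can compute $\Lin(f)$ and a black box for $N$.

\begin{lemma}[{\cite[Proposition 1]{Sin22}}]\label{lem:lines}
If $f$ has a $\SPS(2,n,d,\F)$ circuit and $\rk(f)\ge5$, then there are at most $3d^7$ $N$-lines, and they can be listed efficiently.
\end{lemma}

\begin{lemma}[Standard; see \cite{SY10}]\label{lem:circ}
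\leavevmode
\begin{enumerate}
\item From a division-free circuit of size $S$ and any degree, one can construct a circuit of size $O(d^2S)$ for the sum of its homogeneous components of degree at most $d$.
\item Suppose a circuit of size $S$ over a field extension of degree $e$ computes a polynomial over the base field. Writing every gate in a basis that contains $1$ gives a circuit of size $e^{O(1)}S$ over the base field.
\end{enumerate}
\end{lemma}

\subsection{Two elementary lemmas}

In large characteristic the first lemma is due to Carlini \cite{Car06} and Kayal \cite{Kay11}. We include a proof that works in every characteristic.

\begin{lemma}\label{lem:ess}
Given a black box for $g\in\F[\x]$ of degree at most $d$, a basis of $\Ess(g)$ can be computed efficiently.
\end{lemma}

\begin{proof}
$\Ess(g)$ is the annihilator of the subspace $Z=\{v\in\F^n:g(\x+tv)=g(\x)\}$. Define subspaces
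\[
Z_i=\{v\in\F^n: g(\x+tv)\equiv g(\x) \bmod t^{p^i}\}.
\]
Then $Z_0=\F^n$, and $Z_i=Z$ once $p^i>d$. For $v\in Z_i$, let $D_v(\x)$ be the coefficient of $t^{p^i}$ in $g(\x+tv)$. On $Z_i$ we have $D_{v+v'}=D_v+D_{v'}$ and $D_{\alpha v}=\alpha^{p^i}D_v$.

Suppose the lowest non-zero term of $g(\x+tv)-g(\x)$ has degree $j$ in $t$. Expanding $g(\x+(t+t')v)$ in two ways gives $(t+t')^j=t^j+t'^j$, so $j$ is a power of $p$. Hence $Z_{i+1}=\{v\in Z_i:D_v=0\}$.

Given a basis $v_1,\dots,v_k$ of $Z_i$, interpolation in $t$ gives black boxes for the $D_{v_j}$. Their values at $O(n)$ random points of $\K^n$ determine their $\F$-linear dependencies with high probability. Taking $p^i$-th roots of the coefficients gives a basis of $Z_{i+1}$.
\end{proof}

The second lemma is the counting argument of \cite[Section 6]{Sin22}, credited there to Kayal. It plays the role that locally decodable codes play in \cite{Shp09}.

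\begin{lemma}\label{lem:cube}
\leavevmode
\begin{enumerate}
\item Let $\mathcal Z$ be a set of points, let $y\in\mathcal Z$, and let $y,z_1,\dots,z_t$ be independent. Suppose that for every $i$ and every $y'\in\mathcal Z$ in $\spn(y,z_1,\dots,z_t)\setminus\spn(z_1,\dots,z_t)$, the line $\spn(y',z_i)$ contains a point of $\mathcal Z$ other than $y'$ and $z_i$. Then $|\mathcal Z|\ge2^t$.
\item A non-zero function that is balanced along $t$ independent points has support of size at least $2^{t-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction on $|J|$, for each $J\subseteq[t]$ the set $\mathcal Z$ contains a point $y+\sum_{i\in J}\alpha_iz_i$ with all $\alpha_i\neq0$. These $2^t$ points are distinct, which proves Part 1. For Part 2, take $y$ in the support. Discard one of the $t$ points so that the rest are independent together with $y$, and apply Part 1 to the support.
\end{proof}

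\section{Reconstruction at Every Rank: Proof of Theorem \ref{thm:all}}

Let $g$ be an irreducible factor of $N$ over $\K$. Let $a,v\in\K^n$ be such that $g(v)\ne0$, the polynomial $g(a+yv)\in\K[y]$ is squarefree, and no $\ell(a+yv)$ with $\ell\in\cL$ shares a root with it. Let $\alpha$ be a root and put $b=a+\alpha v$. By Hensel's lemma there is a unique series $\varphi_\alpha\in\K(\alpha)[[\x]]$ with
\[
\varphi_\alpha(0)=0,\qquad g(b+\x+\varphi_\alpha(\x)v)=0 .
\]
Let $\mm$ be the ideal generated by $x_1,\dots,x_n$, and let $P$ be the least power of $p$ that exceeds $d$. For $\ell\in\cL$ put
\[
u_\ell(\x,y)=\frac{\ell(b+\x+yv)}{\ell(b)} .
\]
This is an affine form with constant term $1$, so
\begin{equation}\label{eq:frob}
u_\ell^P\equiv1\pmod{(\x,y)^{d+1}} .
\end{equation}

\begin{definition}[Local equation]
A \emph{local equation} at $\alpha$ is a polynomial $Q(\x,y)$ of one of the shapes
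\[
\text{(I)}\ \ \prod_{\ell\in\cL}u_\ell^{c_\ell}-1\quad(0\le c_\ell<P),
\qquad
\text{(II)}\ \ \sum_{\ell\in\cL}\gamma_\ell\,u_\ell^{k(P-1)}\quad(\gamma_\ell\in\K(\alpha),\ 1\le k\le 2d),
\]
such that $Q(\x,\varphi_\alpha(\x))\in\mm^{d+1}$ and $\partial_yQ(0,0)\ne0$.
\end{definition}

\begin{algorithm}[ht]
\caption{Reconstruction at every rank}\label{alg:all}
\begin{enumerate}
\item Compute $\Lin(f)$, a black box for $N$, and $\Ess(N)$. If $\dim\Ess(N)\le4$, interpolate $N$ in a basis of $\Ess(N)$ and {\bf Return} $\Lin(f)\cdot N$.
\item Compute $\cL$, and factor $N$ over $\K$.
\item For each irreducible factor $g$, choose $a,v\in\K^n$ at random and factor $g(a+yv)$. For one root $\alpha$ of each of its irreducible factors, find a local equation (Lemma \ref{lem:find}). From these build a circuit for $g$ (Lemma \ref{lem:newton}).
\item Multiply these circuits, with their multiplicities, and $\Lin(f)$. Convert the result to a circuit over $\F$ by Lemma \ref{lem:circ} and {\bf Return} it.
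\end{enumerate}
\end{algorithm}

Step 1 is efficient by Lemmas \ref{lem:KT} and \ref{lem:ess}. If it does not return, then $\rk(f)\ge5$, so by Proposition \ref{prop:split} Step 2 is efficient and $|\cL|\le5d^{14}$. It remains to analyze Step 3.

\subsection{Local equations exist}

\begin{lemma}\label{lem:simple}
Let $h$ be an irreducible factor of $N$ over $\overline\F$. There is a rational function $\Psi_h$ that vanishes along $h=0$ to order exactly one, and that is either $U_1/U_2+1$ or of the form $\sum_{\ell\in\cY}\gamma_\ell\ell^{-k}$ with $\gamma_\ell\in\overline\F$ and $1\le k\le2d$.
\end{lemma}

\begin{proof}
The polynomial $h$ divides $U_1+U_2$ and is coprime to $U_1U_2$. If $h^2\nmid U_1+U_2$, take $\Psi_h=U_1/U_2+1$.

Otherwise every directional derivative of $U_1/U_2$ vanishes along $h$. Let $c_\ell=\ord_\ell(U_1)-\ord_\ell(U_2)$. The logarithmic derivative in direction $w$ is $\sum_\ell c_\ell\,\ell(w)/\ell$, and some $c_\ell$ is non-zero modulo $p$. So there is a function
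\[
\psi=\sum_{\ell\in A}\gamma_\ell\,\ell^{-k},\qquad\emptyset\ne A\subseteq\cY,\qquad \text{all }\gamma_\ell\ne0,\qquad p\nmid k,
\]
that vanishes along $h$, initially with $k=1$. Any such function has $|A|\ge2$.

If $\psi$ vanishes to order one, we are done. If not, pick $\ell_0\in A$ and $w\in\overline\F^n$ with $\ell_0(w)=0$ and $\ell(w)\ne0$ for the other $\ell\in A$. Then
\[
\partial_w\psi=-k\sum_{\ell\in A\setminus\{\ell_0\}}\gamma_\ell\,\ell(w)\,\ell^{-k-1}
\]
also vanishes along $h$. While its exponent is divisible by $p$, take the $p$-th root term by term. This gives a function of the same form with one term fewer and with exponent at most $k+1$. The process must stop after at most $|\cY|-2$ steps, and then $k\le2d$.
\end{proof}

\begin{lemma}\label{lem:exist}
With probability $1-o(1)$ over $a$ and $v$, the conditions at the start of this section hold, and there is a local equation at every root $\alpha$. This holds simultaneously for all factors $g$.
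\end{lemma}

\begin{proof}
Write $\Psi_h=h\Theta_h/\Delta_h$, where $\Delta_h$ is a product of points of $\cY$, $h\nmid\Theta_h$, and $\deg\Theta_h\le4d^2$. Finite fields are perfect, so $g$ is squarefree over $\overline\F$ and each of its factors $h$ has a non-zero partial derivative. Hence $g$ and $\partial_vg$ are coprime for generic $v$. Also $g$ is coprime to every $\ell\in\cL$, because $N$ has no linear factor over $\F$.

Consider the pairs $(g,\partial_vg)$, $(g,\ell)$ and $(h,\Theta_h)$. Restrict them to $a+yv$ and take resultants in $y$. We get $d^{O(1)}$ non-zero polynomials in $(a,v)$, each of degree $d^{O(1)}$. With high probability these and $g(v)$ are all non-zero at the chosen $(a,v)$.

Fix a root $\alpha$. Exactly one factor $h$ of $g$ vanishes at $b$. For this factor $\partial_vh(b)\ne0$ and $h(b+\x+\varphi_\alpha v)=0$. Since $\Theta_h(b)\Delta_h(b)\ne0$, the series $Q_0(\x,y)=\Psi_h(b+\x+yv)$ satisfies
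\[
Q_0(\x,\varphi_\alpha)=0,\qquad \partial_yQ_0(0,0)\ne0 .
\]
Both properties of a local equation depend only on the class modulo $(\x,y)^{d+1}$.

If $\Psi_h=U_1/U_2+1$, then $U_1/U_2$ equals $-1$ at $b$, so $-Q_0=\prod u_\ell^{c_\ell}-1$ with integer exponents. Reducing them modulo $P$ gives shape (I), by \eqref{eq:frob}.

Otherwise $Q_0$ is a linear combination of the $u_\ell^{-k}$, and \eqref{eq:frob} gives shape (II) with coefficients in $\overline\F$. For fixed $k$, the condition $Q(\x,\varphi_\alpha)\in\mm^{d+1}$ is a homogeneous linear system in $\gamma$ over $\K(\alpha)$. Its solution space has a basis over $\K(\alpha)$, and the linear functional $\partial_yQ(0,0)$ is non-zero on some vector of this basis.
\end{proof}

\subsection{Finding a local equation}

\begin{lemma}\label{lem:find}
If there is a local equation at $\alpha$, then one can be found efficiently.
\end{lemma}

\begin{proof}
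Choose $w_1,\dots,w_M\in\K^n$ at random. We replace the condition $Q(\x,\varphi_\alpha)\in\mm^{d+1}$ by
\begin{equation}\label{eq:test}
Q(tw_j,\varphi_\alpha(tw_j))\equiv0\pmod{t^{d+1}}\qquad(j=1,\dots,M).
\end{equation}
If $Q$ violates the original condition, then $Q(\x,\varphi_\alpha)$ has a non-zero homogeneous component of degree at most $d$. So $Q$ passes each test with probability at most $1/2$. There are at most $P^{|\cL|}+2d\,|\K|^{d|\cL|}$ polynomials of shapes (I) and (II). By a union bound, some $M=(nd\log q)^{O(1)}$ makes the two conditions equivalent for all of them, except with probability $2^{-nd}$.

Interpolate $g(a+tw_j+yv)\in\K[t,y]$ and lift its simple root $\alpha$. This gives $\varphi_\alpha(tw_j)$ modulo $t^{d+1}$, using queries in $\K^n$ only. So we know the series $\hat u_{\ell j}=u_\ell(tw_j,\varphi_\alpha(tw_j))$ modulo $t^{d+1}$.

For shape (II) and each $k$, we solve the linear system \eqref{eq:test} and evaluate $\partial_yQ(0,0)$ on a basis of solutions.

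For shape (I), define for $1\le i\le d+1$ the group
\[
\Gamma_i=\Big\{c\in(\mathbb Z/P)^{\cL}:\ \prod_\ell\hat u_{\ell j}^{\,c_\ell}\equiv1\bmod t^i\ \text{ for all }j\Big\},
\]
which is well defined by \eqref{eq:frob}. We have $\Gamma_1=(\mathbb Z/P)^{\cL}$. For $i\le d$, taking the coefficients of $t^i$ defines a homomorphism from $\Gamma_i$ to the $\F_p$-vector space $\K(\alpha)^M$, with kernel $\Gamma_{i+1}$.

Suppose we have $|\cL|$ generators of $\Gamma_i$. By Gaussian elimination over $\F_p$, select some of them whose images form a basis of the image. Correct each remaining generator by a combination of the selected ones so that its image becomes zero. Then multiply each selected generator by $p$. The resulting $|\cL|$ elements generate $\Gamma_{i+1}$. All powers are computed by repeated squaring, and $P\le pd$, so we efficiently obtain generators of $\Gamma_{d+1}$.

Finally $\partial_yQ(0,0)=\sum_\ell c_\ell\,\ell(v)/\ell(b)$ is additive in $c$. If it is non-zero somewhere on $\Gamma_{d+1}$, it is non-zero on a generator.
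\end{proof}

\subsection{From local equations to a circuit}

\begin{lemma}\label{lem:newton}
Given a local equation at one root of each irreducible factor of $g(a+yv)$, a circuit for $g$ over $\K$ can be constructed efficiently.
\end{lemma}

\begin{proof}
Let $Q$ be a local equation at $\alpha$ and put $\theta=\partial_yQ(0,0)$. By repeated squaring, $Q$ has a circuit of size $(nd\log q)^{O(1)}$. Define
\[
\varphi^{(0)}=0,\qquad\varphi^{(i+1)}=\varphi^{(i)}-\theta^{-1}Q(\x,\varphi^{(i)}).
\]
We claim that $\varphi^{(i)}\equiv\varphi_\alpha$ modulo $\mm^{i+1}$ for $i\le d$. This is clear for $i=0$. If $\varphi^{(i)}\in\mm$, then
\[
Q(\x,\varphi^{(i)})-Q(\x,\varphi_\alpha)=(\varphi^{(i)}-\varphi_\alpha)(\theta+\epsilon)\qquad\text{for some }\epsilon\in\mm .
\]
Therefore $\varphi^{(i+1)}-\varphi_\alpha\in\mm\cdot(\varphi^{(i)}-\varphi_\alpha)+\mm^{d+1}$, and the claim follows by induction. The circuit for $\varphi^{(d)}$ consists of $d$ copies of the circuit for $Q$.

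As a polynomial in $y$, $g(a+\x+yv)$ has leading coefficient $g(v)$ and distinct roots $\alpha+\varphi_\alpha(\x)$. Setting $y=0$ gives
\[
g(a+\x)=g(v)\prod_\alpha\big(-\alpha-\varphi_\alpha(\x)\big).
\]
Conjugate roots over $\K$ have conjugate series, so their circuits are obtained by conjugating constants. The product of all conjugates of $-\alpha-\varphi^{(d)}$ has a small circuit over $\K(\alpha)$, and its coefficients lie in $\K$. Convert it to a circuit over $\K$ by Lemma \ref{lem:circ}.

Multiplying these circuits and $g(v)$ gives a polynomial congruent to $g(a+\x)$ modulo $\mm^{d+1}$. Its part of degree at most $d$ is exactly $g(a+\x)$. Extract that part by Lemma \ref{lem:circ} and substitute $\x-a$ for $\x$.
\end{proof}

Step 3 treats at most $d$ roots in total. Lemmas \ref{lem:exist}, \ref{lem:find} and \ref{lem:newton} therefore prove Theorem \ref{thm:all}. \qed

\section{High Rank Reconstruction: Proof of Theorem \ref{thm:high}}

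\subsection{Linear equations for the multiplicities}

Both proper algorithms search for the integer-valued function
\[
\nu^*(y)=\ord_y(T_2)-\ord_y(H).
\]
Let $\cC$ be a set of points that contains $\cL$ and the support of $\nu^*$. For $\ell\in\cL$, let $\cE(\ell)$ be the following system in an unknown real function $\nu$ on $\cC$:
\[
\nu(\ell)=0,\qquad\sum_{y\in(\cC\cap X)\setminus\{\ell\}}\nu(y)=\ord_X(N|_\ell)\quad\text{for each line $X\ni\ell$ that meets $\cC\setminus\{\ell\}$}.
\]
We can write it down after factoring $N|_\ell$. By \eqref{eq:red}, $\nu^*$ satisfies $\cE(\ell)$ whenever $\ell$ is red.

\begin{lemma}\label{lem:complete}
There is an efficient procedure that takes an integer-valued function $\nu$ with support of polynomial size and a point $\ell$, and either rejects or returns a $\SPS(2,n,d,\F)$ circuit for $f$. It returns a circuit when $\nu=\nu^*$ and $\ell$ is red. Its error probability can be reduced to $\delta$ at the cost of a factor $O(\log(1/\delta))$ in time.
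\end{lemma}

\begin{proof}
Put $\tilde T=\prod_{\nu(y)>0}y^{\nu(y)}$ and $\tilde H=\prod_{\nu(y)<0}y^{-\nu(y)}$. Reject unless $\tilde H$ divides $\Lin(f)$ and $\deg\tilde T=\deg\tilde H+\deg N$. Evaluate $\tilde HN/\tilde T$ at a random point of the hyperplane $\ell=0$ in $\K^n$, and reject unless the value $\beta$ is defined and lies in $\F$. Put
\[
M_2=\beta\,\tilde T\cdot\Lin(f)/\tilde H .
\]
Factor $f-M_2$. If it is a product $M_1$ of linear forms over $\F$, verify $f=M_1+M_2$ by identity testing and return this circuit. Otherwise reject.

Suppose $\nu=\nu^*$ and $\ell$ is red. Since $T_2$ and $H$ are coprime, $\tilde H=H$ and $\tilde T$ is a scalar multiple of $T_2$. By \eqref{eq:red}, $\beta\tilde T=T_2$. Hence $M_2=GT_2$ and $M_1=GT_1$. Repeating the procedure and the identity test reduces the error.
\end{proof}

\subsection{The algorithm}

\begin{algorithm}[ht]
\caption{High rank reconstruction}\label{alg:high}
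\begin{enumerate}
\item Compute $\cL$. Let $\cC$ consist of $\cL$ and the points dividing $f$. Put $\lambda=\lceil\log 2d\rceil$ and $t=\lfloor\log|\cC|\rfloor+2$.
\item Choose any independent set $\mathcal B\subseteq\cL$ of size $2\lambda+2t-1$.
\item For each subset $\{\ell_1,\dots,\ell_t\}$ of $\mathcal B$, solve $\cE(\ell_1),\dots,\cE(\ell_t)$ over $\mathbb Q$. If there is a unique solution $\nu$ and it is integral, run Lemma \ref{lem:complete} on $(\nu,\ell_1)$. {\bf Return} the first circuit found.
\end{enumerate}
\end{algorithm}

By Part 2 of Proposition \ref{prop:split}, $|\cC|\le6d^{14}$, so $t<14\log d+5$. Also $\lambda<\log d+2$. Hence both $2\lambda+2t-1$ and $8\lambda+8$ are less than $50\log d\le\rk(f)$.

By Part 1, the set $\mathcal B$ exists. By Part 3, at most $2\lambda$ of its points lie outside $\cY$. So $t$ of its points have the same color, and after exchanging $T_1$ and $T_2$ if necessary they are red.

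The set $\cC$ contains the support of $\nu^*$, so $\nu^*$ solves the system for these $t$ points. The difference of two solutions is balanced along $t$ independent points and has support of size at most $|\cC|<2^{t-1}$. By Lemma \ref{lem:cube} it is zero. Thus $\nu^*$ is the unique solution, and Lemma \ref{lem:complete} returns a circuit.

There are at most $2^{|\mathcal B|}=d^{O(1)}$ subsets, and each is handled efficiently. This proves Theorem \ref{thm:high}. \qed

\section{Reconstruction over a Fixed Field: Proof of Theorem \ref{thm:fixed}}

Name the gates so that there are at least as many red points as blue points. Let $s\le d$ be the number of red points. Put $\tau=\lceil4q\ln(3q^4d)\rceil$.

\begin{algorithm}[ht]
\caption{Reconstruction over a fixed field}\label{alg:fixed}
Compute $\cL$. Repeat the following round $nd\,(12q^4)^{\tau+1}$ times, and {\bf Return} the first circuit found.
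\begin{enumerate}
\item Choose $\ell_0\in\cL$ uniformly. Let $\cC$ be the union of the lines joining $\ell_0$ to the other points of $\cL$. Start with the empty system of equations in $\nu\in\mathbb R^{\cC}$.
\item While the solution space has dimension at least $12q^6$, choose $\ell\in\cL$ uniformly and add $\cE(\ell)$ to the system. Abandon the round if the system becomes inconsistent or if more than $\tau$ choices are needed.
\item Enumerate the integer solutions $\nu$ with values in $[-d,d]$, and run Lemma \ref{lem:complete} on each pair $(\nu,\ell_0)$.
\end{enumerate}
\end{algorithm}

By Part 4 of Proposition \ref{prop:split}, a uniform point of $\cL$ is red with probability at least $1/(3q^3)$, and
\[
|\cC|\le q|\cL|\le3q^4s .
\]
Clearly $\cL\subseteq\cC$. If $\ell_0$ is red, then $\cC$ also contains every point $h$ dividing $H$. Indeed $T_1|_h=-T_2|_h\ne0$, so by unique factorization $\ell_0$ is proportional to a blue point modulo $h$. Then $h$ lies on the line joining those two points. So in this case $\cC$ contains the support of $\nu^*$.

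\begin{lemma}\label{lem:drop}
Let $W\subseteq\mathbb R^{\cC}$ be a subspace of dimension $w\ge12q^6$. Let $W_\ell$ be the subspace of $W$ cut out by the homogeneous version of $\cE(\ell)$. For a uniformly random red point $\ell$,
\[
\Pr\Big[\dim W_\ell\le\Big(1-\frac1{4q}\Big)w\Big]\ge\frac1{4q}.
\]
\end{lemma}

\begin{proof}
Partition $\cC$ into blocks: one block is $\{\ell\}$, and the others are the non-empty sets $(\cC\cap X)\setminus\{\ell\}$ for lines $X\ni\ell$. Every block has at most $q$ points. Let $A_\ell$ be the $\cC\times\cC$ matrix with entry $1$ when two points lie in the same block and $0$ otherwise. Then $0\preceq A_\ell\preceq qI$ and $W_\ell=W\cap\ker A_\ell$. If $\Pi$ is the orthogonal projection onto $W$, then
\[
w-\dim W_\ell=\rk(\Pi A_\ell\Pi)\ge\frac1q\tr(A_\ell\Pi).
\]

Write $\mathbb E[A_\ell]=I+B$, where $B$ has zero diagonal and non-negative entries. Two distinct points share a block only if $\ell$ is one of the other $q-1$ points on their line. So every entry of $B$ is at most $q/s$. Every row of $B$ sums to at most $q$. Hence
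\[
\|B\|_F^2\le\frac qs\cdot q|\cC|\le3q^6\le\frac w4 .
\]
Since $\|\Pi\|_F=\sqrt w$, the Cauchy--Schwarz inequality gives $\mathbb E[\tr(A_\ell\Pi)]\ge w-\|B\|_F\sqrt w\ge w/2$.

Thus the dimension drops by at least $w/(2q)$ in expectation. It never drops by more than $w$. So it drops by at least $w/(4q)$ with probability at least $1/(4q)$.
\end{proof}

Call a choice in Step 2 \emph{good} if $\ell$ is red and the dimension of the homogeneous solution space shrinks by a factor $1-1/(4q)$ or better. Whatever the earlier choices were, a choice is good with probability at least $1/(12q^4)$. We have $|\cC|(1-1/(4q))^\tau\le1$, so Step 2 ends after at most $\tau$ good choices.

Therefore, with probability at least $(12q^4)^{-\tau-1}$, the point $\ell_0$ is red and all choices are good. In that case $\nu^*$ is among the solutions in Step 3, and a circuit is found. Some round succeeds with probability $1-o(1)$. We take $\delta$ in Lemma \ref{lem:complete} small enough for a union bound over all calls.

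In Step 3 the solution space is parametrized by fewer than $12q^6$ of the coordinates, so there are at most $(2d+1)^{12q^6}$ candidates. The number of rounds is $n(qd)^{O(q\log q)}$. The total time is $n^{O(1)}d^{O(q^6)}$, which proves Theorem \ref{thm:fixed}. \qed

\section{Proof of Proposition \ref{prop:split}}

\subsection{Proof of Part 1}

Equation \eqref{eq:red} and its counterpart for blue points give $\cY\subseteq\cL$. If $\pi\notin\Ess(N)$, choose coordinates that include $\pi$ and a basis of $\Ess(N)$. In these coordinates $N|_\pi=N$, which has no linear factor. So $\cL\subseteq\Ess(N)$. Finally $N$ divides $T_1+T_2$, which is a polynomial in $\spn(\cY)$, so $\Ess(N)\subseteq\spn(\cY)$. \qed

\subsection{Proof of Part 2}

Membership in $\cL$ is tested by factoring $N|_\pi$, so it suffices to list a superset of $\cL$. Compute $\Ess(N)$ by Lemma \ref{lem:ess}. If its dimension is at most $4$, list its points; there are at most $q^4$.

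Otherwise $\rk(f)\ge5$, and we list the $N$-lines by Lemma \ref{lem:lines}. Let $\pi\in\cL$. If $N|_\pi$ has two distinct linear factors, then $\pi$ is the intersection of two $N$-lines.

If not, then $N|_\pi$ is a scalar times a power of a single $N$-line $X\ni\pi$. Extend a basis of $X$ by coordinates $\mathbf z$, and let $N_X$ be obtained from $N$ by setting $\mathbf z=0$. Since $N|_\pi$ does not involve $\mathbf z$, the point $\pi$ divides $N-N_X$. This polynomial is non-zero because $\dim\Ess(N)>2$. It depends only on $X$ and the chosen coordinates, and we can factor it.

Altogether we efficiently list at most $\binom{3d^7}{2}+3d^8\le5d^{14}$ points. \qed

\subsection{Proof of Part 3}

\begin{lemma}\label{lem:false}
For each $\pi\in\cL\setminus\cY$ there is a space $W_\pi\ni\pi$ of linear forms, of dimension at most $2\lambda+3$, with the following property. For every $y\in\cY\setminus W_\pi$, the line $\spn(\pi,y)$ contains another point of $\cY$.
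\end{lemma}

\begin{proof}
Write $T_1|_\pi=DA$ and $T_2|_\pi=DB$ with $A,B$ coprime. Let $W_\pi$ be the preimage of the span of the linear factors of $AB$. If $y\in\cY\setminus W_\pi$, then $y|_\pi$ divides $D$. So $\spn(\pi,y)$ contains both a red point and a blue point.

It remains to bound the dimension. If $A$ and $B$ are constants, then $W_\pi=\spn(\pi)$. Otherwise $C=A+B$ is non-zero and divides $H|_\pi N|_\pi$. So $A,B,C$ are pairwise coprime products of linear forms. For each linear factor $z$ of $A$ we have $B\equiv C\not\equiv0$ modulo $z$. Hence the non-zero function $y\mapsto\ord_y(B)-\ord_y(C)$ is balanced along $z$. Its support has size at most $2d$. By Lemma \ref{lem:cube}, the factors of $A$ span at most $\lambda+1$ dimensions. The same holds for $B$.
\end{proof}

Suppose that $z_1,\dots,z_{2\lambda+1}\in\cL\setminus\cY$ are independent. Each space
\[
W_i'=W_{z_i}+\spn(z_1,\dots,z_{2\lambda+1})
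\]
has dimension at most $4\lambda+3$, which is less than $\rk(f)/2$. Choose a basis of $\spn(\cY)$ inside $\cY$. Each $W_i'$ contains less than half of this basis. By averaging, some basis element $y$ lies outside $W_i'$ for all $i$ in a set $I$ of size $\lambda+1$.

For $i\in I$, every point of the form $y+\sum_{j\in I}\alpha_jz_j$ lies outside $W_{z_i}$. So Lemma \ref{lem:false} verifies the hypothesis of Part 1 of Lemma \ref{lem:cube}, with $\mathcal Z=\cY$ and the points $z_i$, $i\in I$. We get $|\cY|\ge2^{\lambda+1}>2d$, a contradiction. \qed

\subsection{Proof of Part 4}

\begin{lemma}\label{lem:degree}
Every point $w$ lies on at most $(q+1)s$ $N$-lines.
\end{lemma}

\begin{proof}
Write $U_1+U_2=w^jU$ with $w\nmid U$. Every irreducible factor of $N$ divides $U$, so every $N$-line through $w$ is a linear factor of $U|_w\ne0$. Call a line through $w$ \emph{occupied} if it contains a point of $\cY\setminus\{w\}$. At most $2s$ lines are occupied. It suffices to show that at most $(q-1)s$ unoccupied lines divide $U|_w$.

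If $w\in\cY$, then $U|_w$ equals $U_1|_w$ or $U_2|_w$, and there are none. So let $w\notin\cY$, and write $U_1|_w=DA$ and $U_2|_w=DB$ with $A,B$ coprime. There are three cases.

\emph{Case 1: $A$ and $B$ are non-constant.} Then $U|_w=D(A+B)$. Fix a linear factor $\alpha$ of $A$. If an unoccupied line $X$ divides $U|_w$, then $A\equiv-B\not\equiv0$ modulo $X$. So $\alpha$ is proportional modulo $X$ to a linear factor $\beta$ of $B$. Thus $X$, viewed as a linear form modulo $w$, is one of the $q-1$ other points of $\spn(\alpha,\beta)$. There are at most $s$ choices of $\beta$.

\emph{Case 2: $A$ and $B$ are constants and $A+B\ne0$.} Then $U|_w$ is a scalar multiple of $D$, so all its factors are occupied.

\emph{Case 3: $A+B=0$.} Now $j\ge1$. Let $X_1,\dots,X_k$ be the occupied lines. Each $X_i$ contains the same number $a_i$ of factors of $U_1$ and of $U_2$, counted with multiplicity. Hence $k\le s$ and $\sum_i a_i=\deg U_1$. The polynomial $U_1+U_2$ vanishes to order at least $a_i$ along $X_i$. So $U$ vanishes there to order at least $a_i-j$, and $\ord_{X_i}(U|_w)\ge a_i-j$. The number of unoccupied factors of $U|_w$ is therefore at most
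\[
(\deg U_1-j)-\sum_{i=1}^k(a_i-j)\le js .
\]

It remains to show $j\le q-1$, which we do by the argument of the Mason--Stothers theorem \cite{Sto81}. Choose an occupied line $X_i$ containing a point whose multiplicity in $U_1U_2$ is prime to $p$. Take coordinates $(u,w,\mathbf z)$ with $X_i=\spn(u,w)$. For $h=1,2$ write $U_h=t_h(u,w)\,U_h'$, where $t_h$ collects the factors that lie in $X_i$. The component of $U_1+U_2$ of degree $a_i$ in $(u,w)$ is
\[
t_1(u,w)\,U_1'(0,0,\mathbf z)+t_2(u,w)\,U_2'(0,0,\mathbf z),
\]
and it is divisible by $w^j$. Set $u=1$, and substitute for $\mathbf z$ a value over $\overline\F$ at which both $U_h'(0,0,\mathbf z)$ are non-zero. We find that $t_1(1,w)/t_2(1,w)$ is congruent to a non-zero constant modulo $w^j$.

Up to a scalar, this ratio is $\prod_{\gamma\in\F}(1+\gamma w)^{c_\gamma}$, where $\sum_\gamma c_\gamma=0$ and some $c_\gamma$ is prime to $p$. At least two of the $c_\gamma$ are then prime to $p$, so one of them has $\gamma\neq0$. Consequently the logarithmic derivative
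\[
\sum_{\gamma\ne0}\frac{c_\gamma\gamma}{1+\gamma w}
\]
is non-zero. Its numerator has degree at most $q-2$, and it vanishes to order at least $j-1$ at $w=0$. Hence $j\le q-1$.
\end{proof}

By \eqref{eq:red} there is an $N$-line $X_0$. Let $\pi\in\cL$ lie outside $X_0$. The product of linear forms $N|_\pi$ lies in the prime ideal generated by the image of $X_0$, so one of its factors does. This means that $\pi$ lies on an $N$-line through some point of $X_0$. By Lemma \ref{lem:degree},
\[
|\cL|\le(q+1)\big(1+q(q+1)s\big)\le3q^3s .
\]
This completes the proof of Proposition \ref{prop:split}. \qed

\section{Proof of Proposition \ref{prop:lift}}

Let $V=\spn(x_1,\dots,x_k)$. The subspace polynomial $L$ is $\F$-linear in $u$ and vanishes on $V$. So $\alpha L(y)+\beta L(z)=L(\alpha y+\beta z)$ is a product of linear forms for all $\alpha,\beta\in\F$. Setting $\x=0$ turns $f$ into $\Phi^{q^k}$, so $f$ has no linear factor over $\F$.

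Suppose $\Phi$ has a $\SPS(2)$ circuit. Its two gates are coprime, because $\Phi$ has no linear factor. Substituting $L(y)$ and $L(z)$ gives a circuit for $f$ with coprime gates whose factors span all $k+2$ variables. By Part 1 of Proposition \ref{prop:split}, $\rk(f)=k+2$.

Conversely, let $f=M_1+M_2$ with $M_1,M_2$ products of linear forms. They are coprime, and some factor has the form $\alpha y+\beta z+v$ with $(\alpha,\beta)\ne(0,0)$ and $v\in V$. Shifting $y$ and $z$ by elements of $V$ does not change $f$, so we may assume $v=0$.

Write $M_i=t_i(y,z)M_i'$, where $t_i$ collects the factors in $\spn(y,z)$. The part of $M_i$ of lowest degree in $(y,z)$ is $t_i(y,z)\,M_i'(\x,0,0)$. These two parts cannot cancel, because $t_1,t_2$ are coprime and not both constant. The lowest part of $f$ is $\Phi(y,z)\,c(\x)^m$, where $c=\prod_{v\in V\setminus\{0\}}v$. It must therefore equal one of the two parts or their sum.

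Comparing the coefficients of any monomial of $c(\x)^m$ shows that $\Phi$ is an $\F$-linear combination of $t_1$ and $t_2$. The two scalars are found by linear algebra. \qed

\end{document}
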